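\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\un}{\underline}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[A characterization of Poisson reducibility]{A characterization of Poisson reducibility by subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Poisson bracket to be reducible along a submanifold and a subbundle. It holds in the full generality of the Falceto-Zambon theorem and is strictly weaker than their hypothesis. When the quotient is smooth and one rank is constant, we prove that the reducible pairs are exactly those obtained by restriction from an elementary reduction of a larger submanifold. The smallest such submanifold is unique up to Poisson diffeomorphism, and we determine when its reduction can be taken to be of Marsden-Ratiu type. Applications include a criterion in terms of Lie derivatives and an extension theorem for Poisson maps.
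\end{abstract}
\maketitle

\section{Introduction}

A phase space can be made smaller in two ways, by imposing constraints and by dividing out symmetries. For a Poisson manifold $(M,\Pi)$, Marsden and Ratiu \cite{MR} merged the two operations into one, which covers hamiltonian and coisotropic reduction as well as the Dirac bracket. One fixes a submanifold $N$ and a subbundle $B$ of $T_NM:=TM|_N$. To bracket two functions on $\un N=N/(B\cap TN)$, one extends them to $M$ so that their differentials kill $B$, takes the bracket there, and restricts to $N$. The pair $(N,B)$ is called Poisson reducible if this recipe produces a Poisson bracket.

The delicate point is the Jacobi identity. Marsden and Ratiu secured it by assuming that the $B$-invariant functions are closed under the bracket. Falceto and Zambon \cite{FZ} showed that the outcome then depends on $B\cap TN$ alone. They proved a more flexible theorem (Thm.~\ref{FZthm} below), whose hypothesis involves an auxiliary subbundle and an auxiliary algebra of extensions. Other sufficient conditions were found by Marciniak and B\l aszak \cite{MB} for transversal distributions, and by Cattaneo and Zambon \cite{CZ} through reduction in stages. Singular and Nambu-Poisson variants appear in \cite{JR} and \cite{Das}. Recently Aguero, Arsie, Frejlich and Mencattini \cite{AAFM} determined when pulling back to $N$ and pushing forward to $\un N$ gives a Dirac structure. That operation involves only $B\cap TN$, so it does not account for the brackets which really depend on $B$.

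This paper has two purposes. The first is to weaken the hypothesis of Falceto and Zambon until it becomes necessary. In Thm.~\ref{main1} their subbundle is replaced by a canonical family of subspaces, whose dimension may jump, and the extensions are allowed to depend on the point. The resulting condition is equivalent to reducibility, with no additional regularity assumption. The gain is strict, even locally and for polynomial data in symplectic $\RR^6$.

The second purpose is to explain where reducible pairs come from. Suppose that $\un N$ is smooth and that $TN+\sharp B^\circ$ has constant rank; locally, both hold on a dense open set. Thm.~\ref{main2} states that $(N,B)$ is reducible if and only if it extends to a pair $(\hat N,\hat B)$, with the same quotient and the same bracket, such that the hamiltonian vector fields of invariant functions are tangent to $\hat N$. The construction is global along $N$, and the smallest $\hat N$ is unique up to Poisson diffeomorphism. The theorem also says exactly when $(\hat N,\hat B)$ can be chosen to satisfy the original assumptions of Marsden and Ratiu. An intermediate submanifold already occurs among the data of \cite{CZ}. Here it is constructed from reducibility alone, by means of the normal form theorem of Frejlich and M\u{a}rcu\c{t} \cite{FM}.

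Section \ref{secFZ} fixes the notation and recalls the theorem of Falceto and Zambon. Section \ref{secmain} contains the two main theorems. In Section \ref{secappl} we derive a computable criterion and an extension theorem for Poisson maps, give examples, and address two questions left open in \cite{FZ}. The Appendix contains the proof of the geometric lemma behind Thm.~\ref{main2} and a translation into Dirac geometry.

\section{Falceto-Zambon reduction}\label{secFZ}

Throughout the paper we work with these data:
\begin{center}
\fbox{\parbox[c]{11.5cm}{\begin{center}
a Poisson manifold $(M,\Pi)$,\\
an embedded submanifold $\iota:N\hookrightarrow M$,\\
a subbundle $B\subset T_NM$ such that\\
$F:=B\cap TN$ has constant rank and is involutive.
\end{center}}}
\end{center}

We write $\sharp\xi=\Pi(\xi,\cdot)$ and $X_f=\sharp df=\{f,\cdot\}$, and we denote annihilators by ${}^\circ$. The ideal of functions vanishing on $N$ is $\cI$. The functions on $M$ whose differentials kill $B$ form the algebra $C^\infty(M)_B$, and $C^\infty(N)_F$ is defined likewise. As in \cite[Lemma 2.1]{FZ}, we replace $M$ by a tubular neighborhood of $N$. Then $N$ is closed and $\iota^*:C^\infty(M)_B\to C^\infty(N)_F$ is onto.

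The quotient $\un N=N/F$ is called smooth if it is a manifold and the projection $q:N\to\un N$ is a submersion. We assume this only where stated.

\begin{definition}
We say that {\bf the bracket descends} if, for all $f,g\in C^\infty(N)_F$, the function
\begin{equation}\label{defbr}
\{f,g\}_{\un N}:=\iota^*\{f^B,g^B\}
\end{equation}
is independent of the extensions $f^B,g^B\in C^\infty(M)_B$ and lies in $C^\infty(N)_F$. The pair $(N,B)$ is {\bf Poisson reducible} if moreover \eqref{defbr} satisfies the Jacobi identity.
\end{definition}

For $x\in N$ put
$$H_x:=\{X_f(x): f\in C^\infty(M)_B\}\subset\sharp B_x^\circ .$$
If $\un N$ is smooth, each $\xi\in B^\circ_x$ determines $\un\xi\in T^*_{q(x)}\un N$ by $q^*\un\xi=\xi|_{T_xN}$, and the map $\xi\mapsto\un\xi$ is onto. The following facts are essentially in \cite{MR,FZ}.

\begin{lemma}\label{basic}
The function \eqref{defbr} is independent of the extensions, for all $f$ and $g$, iff $H_x\subset T_xN+B_x$ for all $x\in N$.

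If $\un N$ is smooth, the differentials of elements of $C^\infty(M)_B$ fill $B^\circ$, so that $H_x=\sharp B_x^\circ$. In that case the bracket descends iff there is a bivector field $\un\Pi$ on $\un N$ with
\begin{equation}\label{bivector}
\Pi(\xi,\eta)=\un\Pi(\un\xi,\un\eta)\qquad\text{for all }x\in N\text{ and }\xi,\eta\in B_x^\circ .
\end{equation}
\end{lemma}
\begin{proof}
Two extensions differ by an element of $\cI\cap C^\infty(M)_B$. Along $N$, the differentials of such elements are exactly the sections of the vector bundle $(TN+B)^\circ$. This proves the first claim. If $\un N$ is smooth and $\xi\in B_x^\circ$, extend a function on $\un N$ whose differential at $q(x)$ is $\un\xi$. The differential of the extension differs from $\xi$ by an element of $(TN+B)_x^\circ$, which we can correct as above. The last claim follows, since \eqref{defbr} is a skew-symmetric biderivation.
\end{proof}

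Recall the bracket of 1-forms,
\begin{equation}\label{koszul}
[\alpha,\alpha']=\cL_{\sharp\alpha}\alpha'-i_{\sharp\alpha'}d\alpha ,
\end{equation}
which satisfies $[df,dg]=d\{f,g\}$ and $\sharp[\alpha,\alpha']=[\sharp\alpha,\sharp\alpha']$. A subbundle $K\subset T^*M|_N$ is a Lie subalgebroid if $\sharp K\subset TN$ and the 1-forms lying in $K$ along $N$ are closed under \eqref{koszul}. Given the first condition, the Leibniz rule shows that it suffices to test the second on 1-forms whose restrictions span $K$.

\begin{definition}
Let $\un N$ be smooth. The pair $(N,B)$ is {\bf tangential} if the bracket descends and $\sharp B^\circ\subset TN$. It is a {\bf Marsden-Ratiu pair} if $B^\circ$ is a Lie subalgebroid of $T^*M$.
\end{definition}

By \cite[Lemma 2.2 and Remark 2.2]{FZ}, the Marsden-Ratiu pairs are those whose reducibility is established in \cite{MR}. They are tangential. Tangential pairs are reducible, by the case $D=F$ of the following theorem.

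\begin{theorem}[Falceto-Zambon {\cite[Thm.~3.1]{FZ}}]\label{FZthm}
The pair $(N,B)$ is Poisson reducible if there exist a subbundle $D$ with
$$F\subset D\subset B,\qquad \sharp B^\circ\subset TN+D,$$
and a multiplicative subalgebra $\cB\subset C^\infty(M)_B$ with
$$\iota^*\cB=C^\infty(N)_F,\qquad \{\cB,\cB\}\subset C^\infty(M)_D .$$
\end{theorem}

\section{Characterization of Poisson reducibility}\label{secmain}

We look first for the directions that matter for the Jacobi identity. For $x\in N$ define
$$\Delta_x:=B_x\cap(T_xN+H_x).$$
Then $F_x\subset\Delta_x\subset B_x$, and the dimension of $\Delta_x$ may vary with $x$. Every $D$ as in Thm.~\ref{FZthm} contains $\Delta$, because $B\cap(TN+D)=D$. If $H_x\subset T_xN+B_x$, then for $f\in C^\infty(M)_B$ we can write
$$X_f(x)=t_f+b_f,\qquad t_f\in T_xN,\quad b_f\in\Delta_x,$$
and $b_f$ is unique modulo $F_x$.

\begin{lemma}\label{jac}
Assume that the bracket descends. For $f,g,h\in C^\infty(M)_B$, the function $\Jac(f,g,h):=\sum_{\rm cyc}\{\iota^*h,\{\iota^*f,\iota^*g\}_{\un N}\}_{\un N}$ satisfies
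\begin{equation}\label{jaceq}
\Jac(f,g,h)(x)=-\sum_{\rm cyc}d_x\{f,g\}(b_h).
\end{equation}
\end{lemma}
\begin{proof}
Let $k\in C^\infty(M)_B$ extend $\iota^*\{f,g\}$. Then
$$\{h,k\}(x)=d_xk(t_h)=d_x\{f,g\}(t_h)=\{h,\{f,g\}\}(x)-d_x\{f,g\}(b_h).$$
Sum cyclically and use the Jacobi identity on $M$.
\end{proof}

The hypothesis of Thm.~\ref{FZthm} makes each of the three terms in \eqref{jaceq} vanish. Our first theorem shows that, at any single point, this can be arranged as soon as their sum vanishes.

\begin{theorem}\label{main1}
Let $(M,\Pi)$ be a Poisson manifold, $N$ a submanifold and $B\subset T_NM$ a subbundle such that $F=B\cap TN$ has constant rank and is involutive. The following are equivalent.
\begin{enumerate}
\item[(a)] $(N,B)$ is Poisson reducible.
\item[(b)] For every $x\in N$ we have $H_x\subset T_xN+B_x$, and there is a multiplicative subalgebra $\cB_x\subset C^\infty(M)_B$ with $\iota^*\cB_x=C^\infty(N)_F$ and
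\begin{equation}\label{point}
d_x\{f,g\}|_{\Delta_x}=0\qquad\text{for all }f,g\in\cB_x .
\end{equation}
\item[(c)] The condition in (b) holds for all $x$ in a dense subset of $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (c). Assume (c). For $f\in C^\infty(M)_B$, the section $X_f|_N$ lies in the subbundle $TN+B$ on a dense set, hence everywhere. By Lemma \ref{basic}, \eqref{defbr} is independent of the extensions, so at a point $x$ of the dense set we may use extensions in $\cB_x$. Since $F_x\subset\Delta_x$, the differential of $\{f,g\}_{\un N}$ kills $F$ at such points, and by continuity everywhere. Thus the bracket descends. In the same way \eqref{jaceq} vanishes on a dense set, and (a) follows.

Assume (a) and fix $x\in N$. Lemma \ref{basic} gives $H_x\subset T_xN+B_x$. Put $W:=\Delta_x/F_x$. As $\Delta_x\cap T_xN=F_x$, there is a smooth map $c:M\to W$ vanishing on $N$ such that $d_xc|_{\Delta_x}$ is the quotient map. For $f,g\in C^\infty(M)_B$ set
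$$\beta f:=\{f,c\}(x)=[b_f]\in W,\qquad T(f,g):=d_x\{f,g\}|_{\Delta_x}\in W^*.$$
Here $T(f,g)$ kills $F_x$ because the bracket descends. The linear map $\beta$ is onto by the definition of $\Delta_x$, and Lemma \ref{jac} gives
\begin{equation}\label{cocycle}
T(f,g)(\beta h)+T(g,h)(\beta f)+T(h,f)(\beta g)=0 .
\end{equation}

Choose a linear right inverse $e:W\to C^\infty(M)_B$ of $\beta$. Decompose each $f$ as $f_0+f_1$, with $f_0\in\ker\beta$ and $f_1\in e(W)$. Put $f':=\frac12f_0+\frac13f_1$ and define a symmetric bilinear form on $W$ by
$$s_f(u,v):=T(f',eu)(v)+T(f',ev)(u).$$
The function $\tilde f:=f+\frac12s_f(c,c)$ lies in $C^\infty(M)_B$ and agrees with $f$ on $N$. Modulo $\cI^2$ we have
$$\{\tilde f,\tilde g\}\equiv\{f,g\}+s_g(\{f,c\},c)-s_f(\{g,c\},c),$$
and therefore
\begin{equation}\label{corr}
T(\tilde f,\tilde g)(v)=T(f,g)(v)+s_g(\beta f,v)-s_f(\beta g,v).
\end{equation}
We claim that this vanishes. It is bilinear and skew-symmetric in $f,g$, so there are three cases.

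If $f,g\in\ker\beta$, then \eqref{cocycle} with $h=ev$ gives $T(f,g)(v)=0$.

If $f=eu$ and $g\in\ker\beta$, then \eqref{cocycle} with $h=ev$ shows that $T(g,eu)(v)$ is symmetric in $u,v$. Hence $s_g(u,v)=-T(eu,g)(v)$, and \eqref{corr} vanishes.

If $f=eu$ and $g=ew$, write $\tau_{uwv}:=T(eu,ew)(v)$, which is skew-symmetric in $u,w$. Then \eqref{corr} equals
$$\tau_{uwv}+\tfrac13(\tau_{wuv}+\tau_{wvu}-\tau_{uwv}-\tau_{uvw})=\tfrac13(\tau_{uwv}+\tau_{wvu}+\tau_{vuw}),$$
which is zero by \eqref{cocycle}.

Let $\cB_x$ be the algebra generated by all the $\tilde f$. Differentials of elements of $C^\infty(M)_B$ kill $\Delta_x$, so $T(fg,h)=f(x)T(g,h)+g(x)T(f,h)$. Hence \eqref{point} passes from the generators to $\cB_x$.
\end{proof}

\begin{remark}
Thm.~\ref{FZthm} follows by taking $\cB_x=\cB$ for all $x$. Examples \ref{exsympl} and \ref{exlie} show that Thm.~\ref{main1} is strictly stronger. The formula for $s_f$ is the classical homotopy operator of the Koszul complex, written out in degree two.
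\end{remark}

We now turn to the geometry of reducible pairs, and assume for the rest of this section that $\un N$ is smooth. Hamiltonian vector fields of invariant functions leave $N$ in the directions of $\Delta$. This suggests enlarging $N$ in those directions until they become tangent.

\begin{definition}
A {\bf thickening} of $(N,B)$ consists of a submanifold $\hat N\supset N$ of $M$, a subbundle $\hat B\subset T_{\hat N}M$ with $\hat B|_N=B$, and a submersion $\hat q:\hat N\to\un N$ with connected fibers, such that
$$\hat q|_N=q,\qquad\ker\hat q_*=\hat B\cap T\hat N .$$
It is {\bf minimal} if $T\hat N|_N=TN+\sharp B^\circ$.
\end{definition}

The pair $(\hat N,\hat B)$ again has quotient $\un N$. If it is tangential then $T\hat N|_N\supset TN+\sharp B^\circ$, which explains the word minimal.

\begin{theorem}\label{main2}
Assume that $\un N$ is smooth and that $TN+\sharp B^\circ$ has constant rank, so that $K:=\{\xi\in B^\circ:\sharp\xi\in TN\}$ is a vector bundle.
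\begin{enumerate}
\item[(a)] $(N,B)$ is Poisson reducible iff it has a tangential thickening. The two pairs then induce the same Poisson structure on $\un N$, and the thickening can be chosen minimal.
\item[(b)] $(N,B)$ has a thickening which is a Marsden-Ratiu pair iff it is Poisson reducible and $K$ is a Lie subalgebroid of $T^*M$. Again the thickening can be chosen minimal.
\item[(c)] Given two minimal tangential thickenings $(\hat N_i,\hat B_i,\hat q_i)$, $i=0,1$, there is a Poisson diffeomorphism $\varphi$ between neighborhoods of $N$ in $M$, fixing $N$ pointwise, such that $\varphi(\hat N_0)=\hat N_1$ and $\hat q_1\circ\varphi=\hat q_0$ near $N$.
\end{enumerate}
\end{theorem}

Following the method of Weinstein's coisotropic calculus \cite{We}, we pass to the graph of $q$. The theorem then reduces to the next lemma, which is proved in the Appendix.

\begin{lemma}\label{key}
Let $S$ be a submanifold of a Poisson manifold $(P,\Pi_P)$, and let $L\subset TS^\circ$ be a subbundle with $\Pi_P(L,L)=0$. Assume that $L':=\{\lambda\in L:\sharp\lambda\in TS\}$ has constant rank.
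\begin{enumerate}
\item[(a)] There are a submanifold $\hat S\supset S$ and a subbundle $\hat L\subset T\hat S^\circ$ with
$$T\hat S|_S=TS+\sharp L,\qquad \hat L|_S=L,\qquad \sharp\hat L\subset T\hat S .$$
\item[(b)] If $L'$ is a Lie subalgebroid of $T^*P$, then $\hat L$ can be chosen to be one.
\item[(c)] If $(\hat S_0,\hat L_0)$ and $(\hat S_1,\hat L_1)$ are as in (a), there is an isotopy $\Phi_t$, defined near $S$ and generated by hamiltonians $h_t$, such that $\Phi_1(\hat S_0)=\hat S_1$ near $S$. At the points of $S$ it satisfies $dh_t=0$ and $d\Phi_t=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{main2}]
(a) A tangential thickening induces a Poisson structure $\un\Pi$ on $\un N$. Restricting its identity \eqref{bivector} to $N$ shows that $(N,B)$ induces the same one.

Conversely, let $(N,B)$ be reducible, with reduced structure $\un\Pi$. Give $P:=M\times\un N$ the Poisson structure $\Pi\oplus(-\un\Pi)$, let $S$ be the graph of $q$, and put
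$$L:=\{(\xi,-\un\xi):\xi\in B^\circ\}\subset TS^\circ .$$
Eq.~\eqref{bivector} says that $\Pi_P(L,L)=0$. For $\xi\in B^\circ$ write $\sharp\xi=t+b$ with $t\in TN$ and $b\in\Delta$. For all $\eta\in B^\circ$ we have $\un\eta(q_*t)=\eta(\sharp\xi)=\un\Pi(\un\xi,\un\eta)$. Hence
\begin{equation}\label{sharpL}
\sharp(\xi,-\un\xi)=(t,q_*t)+(b,0).
\end{equation}
This vector is tangent to $S$ iff $b\in F$, that is, iff $\xi\in K$. So $L'\cong K$ has constant rank, and Lemma \ref{key} provides $(\hat S,\hat L)$ with $T\hat S|_S=TS+(\Delta\oplus0)$.

The projection to $TM$ is injective on this bundle, because $t+b=0$ forces $t\in F$ and thus $q_*t=0$. So the projection $\hat S\to M$ is an immersion along $S$. It embeds $S$, and therefore it embeds a neighborhood of $S$. After shrinking, $\hat S$ is the graph of a map $\hat q:\hat N\to\un N$ extending $q$, where $T\hat N|_N=TN+\sharp B^\circ$. Shrinking again, $\hat q$ is a submersion.

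The elements of $T\hat S^\circ$ are the pairs $(\xi,-\zeta)$ with $\xi|_{T\hat N}=\hat q^*\zeta$, and each is determined by $\xi$. Thus $\hat L$ projects isomorphically onto a subbundle of $T^*M|_{\hat N}$. Let $\hat B$ be the annihilator of this subbundle; then $\hat B|_N=B$. The map $\hat B^\circ\to\hat q^*T^*\un N$, $\xi\mapsto\zeta$, is onto along $N$, so we may assume it is onto everywhere. This means that $\hat B\cap T\hat N=\ker\hat q_*$.

The inclusion $\sharp\hat L\subset T\hat S$ gives $\sharp\hat B^\circ\subset T\hat N$. Together with $\hat L\subset T\hat S^\circ$ it also gives $\Pi_P(\hat L,\hat L)=0$, which is \eqref{bivector} for $(\hat N,\hat B)$. Finally, replace $\hat N$ by the union of those components of the fibers of $\hat q$ which meet $N$. This set is open because $N$ is transverse to the fibers. The new fibers are connected because those of $q$ are.

(b) Let $(\hat N,\hat B)$ be a Marsden-Ratiu thickening. Then $(N,B)$ is reducible by (a). Extend two sections of $K$ to 1-forms $\alpha,\alpha'$ lying in $\hat B^\circ$ along $\hat N$. Along $N$ their bracket lies in $B^\circ$, and $\sharp[\alpha,\alpha']=[\sharp\alpha,\sharp\alpha']$ is tangent to $N$. So $K$ is a Lie subalgebroid.

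For the converse we use that the projection $T^*P\to T^*M$ is a morphism of Lie algebroids. Explicitly, if the $T^*M$-components of $\lambda,\lambda'\in\Omega^1(P)$ are pulled back from $\alpha,\alpha'\in\Omega^1(M)$, then that of $[\lambda,\lambda']$ is $[\alpha,\alpha']$. Extend two sections of $L'$ to forms of this kind. Along $S$ the $T^*M$-component of $[\lambda,\lambda']$ lies in $K$. Moreover $[\lambda,\lambda']$ kills $TS$ by \eqref{koszul}, since $\lambda,\lambda'$ pull back to zero on $S$ and $\sharp\lambda,\sharp\lambda'$ are tangent to $S$. An element of $TS^\circ$ is determined by its $T^*M$-component, so $[\lambda,\lambda']|_S$ lies in $L'$. By Lemma \ref{key}(b) we can choose $\hat L$ to be a Lie subalgebroid, and then so is its projection $\hat B^\circ$.

(c) Let $\hat S_i$ be the graph of $\hat q_i$ and $\hat L_i:=\{(\xi,-\un\xi):\xi\in\hat B_i^\circ\}$. By \eqref{sharpL}, applied to the thickenings, these are as in Lemma \ref{key}(a). Take $\Phi_t$ and $h_t$ from Lemma \ref{key}(c), and let $(S^t,L^t)$ be the image of $(\hat S_0,\hat L_0)$ under $\Phi_t$. Since $d\Phi_t=\id$ along $S$, this pair is also as in Lemma \ref{key}(a). As in the proof of (a), near $S$ and for all $t\in[0,1]$, the submanifold $S^t$ is a graph over a submanifold of $M$, and $L^t$ projects onto $T^*\un N$.

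Using a splitting of this projection, choose sections $\lambda_t$ of $L^t$, vanishing on $S$, such that $dh_t+\lambda_t\in T^*M\oplus0$ along $S^t$. As $\lambda_t$ kills $TS^t$, there are functions $k_t$ on a neighborhood of $N$ in $M$, smooth in $t$, with
$$k_t=h_t,\qquad (dk_t,0)=dh_t+\lambda_t\qquad\text{at the points of }S^t .$$
The difference $(X_{k_t},0)-X_{h_t}=\sharp\lambda_t$ is tangent to $S^t$. Hence the flow of $(X_{k_t},0)$ also carries $S^0$ to $S^t$ near $S$. Since $dk_t$ vanishes along $N$, the flow of $X_{k_t}$ fixes $N$ and is defined near $N$ up to time one. Its time-one map is the required $\varphi$.
\end{proof}

In particular, when the rank is constant, Thm.~\ref{FZthm} has a converse.

\begin{corollary}\label{converse}
A pair with a tangential thickening satisfies the hypothesis of Thm.~\ref{FZthm}. Under the assumptions of Thm.~\ref{main2}, the pair $(N,B)$ is Poisson reducible iff that hypothesis holds with $D=\Delta$.
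\end{corollary}
\begin{proof}
Put $D:=\ker\hat q_*|_N$. Then $F\subset D\subset B$ and $\sharp B^\circ\subset T\hat N|_N=TN+D$. For a minimal thickening, $D=\Delta$. Let $\cB$ consist of the functions on $M$ whose differentials kill $\hat B$ near $N$. For $f\in C^\infty(\un N)$, extend $\hat q^*f$ to a $\hat B$-invariant function near $\hat N$ and cut it off away from $N$. This shows that $\iota^*\cB=C^\infty(N)_F$. Near $N$, the bracket of two elements of $\cB$ restricts on $\hat N$ to a pullback by $\hat q$, so its differential kills $D$.
\end{proof}

\begin{remark}
The rank of $TN+\sharp B^\circ$ is locally constant on a dense open subset of $N$. Hence, for any pair whose bracket descends, reducibility is equivalent to the local existence of tangential thickenings over that subset. At the remaining points there may be none, as Example \ref{exsympl} shows. The condition on $K$ in Thm.~\ref{main2}(b) is not automatic either: it fails in \cite[Example 4.1]{FZ}, where $K=B^\circ$.
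\end{remark}

\section{Applications and examples}\label{secappl}

In this section $\un N$ is smooth.

\subsection{A criterion involving Lie derivatives}

Near a point of $N$, choose vector fields $Z_1,\dots,Z_r$ on $M$ which along $N$ form a frame of a complement of $F$ in $B$. Choose functions $c_1,\dots,c_r$ vanishing on $N$ with $Z_ic_j=\delta_{ij}$ on $N$, and put $Y_i:=X_{c_i}$. No integrability is required of the $Z_i$, and any choice will do.

\begin{proposition}\label{lie}
The pair $(N,B)$ is Poisson reducible iff $\sharp B^\circ\subset TN+B$ and, near each point of $N$,
\begin{align}
\Big(\cL_V\Pi+\sum_iY_i\wedge[V,Z_i]\Big)\Big|_N&\subset B\wedge T_NM,\label{lie1}\\
\Big(\sum_iY_i\wedge\cL_{Z_i}\Pi+\sum_{i<j}Y_i\wedge Y_j\wedge[Z_i,Z_j]\Big)\Big|_N&\subset B\wedge{\textstyle\bigwedge^2}T_NM.\label{lie2}
\end{align}
Here $V$ runs over a local frame of $F$, extended arbitrarily to $M$.
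\end{proposition}
\begin{proof}
By Lemma \ref{basic} we may assume that $\sharp B^\circ\subset TN+B$. Let $f,g,h\in C^\infty(M)_B$; all the identities below hold on $N$. We can take $b_f=-\sum_j(Y_jf)Z_j$, and then $\{f,\phi\}=b_f\phi$ whenever $\phi$ vanishes on $N$. If a vector field $Z$ lies in $B$ along $N$, then $Zf$ and $Zg$ vanish on $N$, so
\begin{align*}
Z\{f,g\}&=(\cL_Z\Pi)(df,dg)+\{Zf,g\}+\{f,Zg\}\\
&=(\cL_Z\Pi)(df,dg)+\sum_j\big((Y_jg)\,Z_jZf-(Y_jf)\,Z_jZg\big).
\end{align*}
Take $Z=V$. As $V$ is tangent to $N$, we have $Z_jVf=-[V,Z_j]f$. So $V\{f,g\}$ is the value on $(df,dg)$ of the bivector in \eqref{lie1}. The differentials fill $B^\circ$, hence \eqref{lie1} holds iff the bracket descends.

In that case take $Z=Z_i$ and substitute in \eqref{jaceq}. Collecting the second derivatives of each function, we find
$$\Jac(f,g,h)=\sum_{\rm cyc}\Big(\sum_i(Y_ih)(\cL_{Z_i}\Pi)(df,dg)+\sum_{i,j}(Y_ig)(Y_jh)\,[Z_i,Z_j]f\Big).$$
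This is the value on $(df,dg,dh)$ of the trivector in \eqref{lie2}.
\end{proof}

\begin{remark}
The vector fields $Y_i$ and $Z_i$ are used in \cite{MB} to write down the reduced bivector when $B$ is a complement of $TN$. The sufficient conditions given there and in \cite[Prop.~4.2]{FZ} constrain each Lie derivative separately, whereas only the combination \eqref{lie2} matters. For instance, in \cite[Example 4.7]{FZ} one has $\cL_{Z_1}\Pi=\partial_x\wedge\partial_y$ and $Y_1=-z\partial_y$, so \eqref{lie2} holds although \cite[Prop.~4.2]{FZ} does not apply.
\end{remark}

\subsection{Examples where the rank jumps}

We give two reducible pairs to which Thm.~\ref{FZthm} does not apply, even locally. In both of them $T_NM=TN\oplus B$, and we use the following observation.

Suppose that $\Delta_x=0$ at some point $x$. Then, for $f,g\in C^\infty(M)_B$, the covector $d_x\{f,g\}$ depends only on $\iota^*f$ and $\iota^*g$. Indeed, two extensions differ by a function $\phi$ which vanishes on $N$ together with its differential. So $d_x\{f,\phi\}$ is the Hessian of $\phi$ contracted with $X_f(x)\in T_xN$, and this is zero.

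\begin{example}\label{exsympl}
Take $M=\RR^6$ with $\Pi=\partial_{x_1}\wedge\partial_{y_1}+\partial_{x_2}\wedge\partial_{y_2}+\partial_u\wedge\partial_v$, and
$$N=\{u=v=0\},\qquad B={\rm span}\{\partial_u+x_2\partial_{y_1},\ \partial_v+x_1\partial_{y_2}\}.$$
The coordinates of $N$ have the invariant extensions $x_1$, $x_2$, $\tilde y_1=y_1-x_2u$ and $\tilde y_2=y_2-x_1v$. We have $\{x_i,\tilde y_j\}=\delta_{ij}$ and
$$\{\tilde y_1,\tilde y_2\}=x_1x_2+v-u .$$
The reduced bivector $\sum_i\partial_{x_i}\wedge\partial_{y_i}+x_1x_2\,\partial_{y_1}\wedge\partial_{y_2}$ is Poisson, and even symplectic. It describes a charge in the plane with magnetic field $x_1x_2$.

Along $N$ we have $X_{x_i}=\partial_{y_i}$, $X_{\tilde y_1}=-\partial_{x_1}-x_2\partial_v$ and $X_{\tilde y_2}=-\partial_{x_2}+x_1\partial_u$. So $\Delta=B$ where $x_1x_2\neq0$, and a subbundle $D$ as in Thm.~\ref{FZthm} must equal $B$. On the other hand $\Delta=0$ at the origin. There the differential of the bracket of any invariant extensions of $y_1$ and $y_2$ is $dv-du$, which does not kill $B$.

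Hence no algebra $\cB$ exists on any neighborhood of the origin. By Cor.~\ref{converse} there is no tangential thickening, so the rank assumption in Thm.~\ref{main2} cannot be dropped.
\end{example}

\begin{example}\label{exlie}
Let $\h\neq0$ be a Lie algebra with $[\h,\h]=\h$, and take $M=\h^*\times\h^*$ with the product Lie-Poisson structure. Let $N=\{\mu_1+\mu_2=0\}$ and $B=\{(-2w,w):w\in\h^*\}$. The functions $f_a=\langle\mu_1+2\mu_2,a\rangle$, for $a\in\h$, are $B$-invariant. Their bracket
$$\{f_a,f_b\}=\langle\mu_1+4\mu_2,[a,b]\rangle$$
equals $3f_{[a,b]}$ on $N$, so the pair is reducible.

At the origin $\Pi$ vanishes, and $d\{f_a,f_b\}$ takes the value $2\langle w,[a,b]\rangle$ on $(-2w,w)$. Thus Thm.~\ref{FZthm} could only apply with $D=0$, which requires $\sharp B^\circ\subset TN$. This fails arbitrarily close to the origin, because $\{f_a,\langle\mu_1+\mu_2,b\rangle\}=f_{[a,b]}$.
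\end{example}

\subsection{An application to Poisson maps}

When the thickening is open in $M$, Thm.~\ref{main2} says that the reduction is an ordinary Poisson quotient.

\begin{proposition}\label{quot}
Assume that $TN+\sharp B^\circ=T_NM$. Then $(N,B)$ is Poisson reducible iff $q$ extends to a submersion $\hat q:U\to\un N$, on a neighborhood $U$ of $N$ in $M$, which satisfies $\ker\hat q_*|_N=B$ and is a Poisson map for some Poisson structure on $\un N$. The germ of $\hat q$ is unique up to Poisson diffeomorphisms fixing $N$ pointwise.
\end{proposition}
\begin{proof}
A tangential thickening is now open in $M$ and minimal. So $\hat B=\ker\hat q_*$, and \eqref{bivector} says that $\hat q$ is a Poisson map. Conversely, such a map gives a tangential thickening once its fibers are made connected, as in the proof of Thm.~\ref{main2}(a). Apply parts (a) and (c) of that theorem.
\end{proof}

\begin{example}
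Cattaneo and Zambon \cite[Section 7]{CZ} noticed that every Poisson manifold $(Q,\pi)$ is a reduction of its cotangent bundle. Concretely, take $M=T^*Q$ with $\Pi=\sum_i\partial_{x_i}\wedge\partial_{p_i}$. Let $N$ be the zero section and let $B^\circ$ be spanned by the covectors $dx_i-\frac12\sum_j\pi^{ij}dp_j$. Then \eqref{bivector} holds with $\un\Pi=\pi$, and $TN+\sharp B^\circ=T_NM$.

For this pair, Prop.~\ref{quot} gives the theorem of Karasev and Weinstein that $Q$ has a symplectic realization with a Lagrangian section (see \cite{CM}). This is not an independent proof, since \cite{FM} relies on that theorem. It shows that Thm.~\ref{main2} extends it to all reducible pairs of constant rank.
\end{example}

The same method applies to maps which are not submersions.

\begin{proposition}\label{maps}
Let $\phi:(M,\Pi)\to(Q,\pi)$ be a smooth map between Poisson manifolds and let $N\subset M$ be a submanifold. Assume that for all $x\in N$
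$$\phi_*\Pi_x=\pi_{\phi(x)},\qquad T_xN+\sharp\phi^*(T^*_{\phi(x)}Q)=T_xM .$$
Then there is a Poisson map from a neighborhood of $N$ to $Q$ which has the same 1-jet as $\phi$ along $N$.
\end{proposition}
\begin{proof}
Give $P=M\times Q$ the structure $\Pi\oplus(-\pi)$. Let $G$ and $S$ be the graphs of $\phi$ and $\phi|_N$, and put $L:=TG^\circ|_S$. The first assumption says that $\Pi_P(L,L)=0$, so $\sharp L\subset TG$. The second then says that $TS+\sharp L=TG|_S$, so $L'$ has constant rank. The submanifold $\hat S$ of Lemma \ref{key} is tangent to $G$ along $S$. Near $S$ it is therefore the graph of a map with the required 1-jet. Comparing ranks gives $\hat L=T\hat S^\circ$. So this graph is coisotropic, which means that the map is Poisson.
\end{proof}

\subsection{The case of symplectic submanifolds}

Let $N$ be a symplectic submanifold of a symplectic manifold $(M,\omega)$, and let $B$ be the graph of a bundle map $A:TN^\omega\to TN$. In \cite[Section 4.4]{FZ} it is asked for which $A$ the reduced structure is symplectic. It is observed there that the Jacobi identity holds if $B$ extends to a foliation whose invariant functions are closed under the bracket.

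Write $\Pi|_N=\Pi_N+\Pi_\perp$ according to $T_NM=TN\oplus TN^\omega$, and put $\Pi_A:=(\wedge^2A)\Pi_\perp$.

\begin{proposition}\label{sympl}
The reduced bivector is $\Pi_N+\Pi_A$. In particular it is Poisson iff
\begin{equation}\label{MC}
2[\Pi_N,\Pi_A]+[\Pi_A,\Pi_A]=0,
\end{equation}
and symplectic iff in addition it is non-degenerate. If $A$ is injective, then \eqref{MC} holds iff $B$ extends to a foliation near $N$ whose local invariant functions are closed under the Poisson bracket.
\end{proposition}
\begin{proof}
The element of $B^\circ$ restricting to $\xi\in T^*N$ is $(\xi,-A^*\xi)$, so \eqref{bivector} gives $\un\Pi=\Pi_N+\Pi_A$. The $TN^\omega$-component of $\sharp(\xi,-A^*\xi)$ is $-\Pi_\perp(A^*\xi,\cdot)$. If $A$ is injective it follows that $TN+\sharp B^\circ=T_NM$, and when \eqref{MC} holds Prop.~\ref{quot} provides the foliation. Conversely, given the foliation, extend functions from $N$ constantly along its leaves. Then every term of \eqref{jaceq} vanishes.
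\end{proof}

Thus the sufficient condition of \cite{FZ} is necessary when $A$ is injective. Example \ref{exsympl} shows that injectivity on a dense set is not enough.

\appendix
\section{}

\subsection{Proof of Lemma \ref{key}}

We first state what we use from \cite{FM}. A submanifold $C\subset P$ is a \emph{Poisson transversal} if $\Pi_P$ is non-degenerate on the conormal bundle $p:E:=TC^\circ\to C$. In that case restriction identifies
$$(\sharp E)^\circ=\{\lambda\in T^*P|_C:\sharp\lambda\in TC\}$$
with $T^*C$, and turns $\sharp$ into the map $\sharp_C$ of a Poisson structure on $C$.

Put $\sigma:=-\Pi_P|_E$. A \emph{closed extension} is a closed 2-form $\omega$, defined near the zero section of $E$, which equals $0\oplus\sigma$ on $TE|_C=TC\oplus E$. It determines a Poisson structure $\Pi_\omega$ near $C$ as follows. Every covector can be written uniquely as
\begin{equation}\label{model}
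p^*\xi+i_v\omega,\qquad \xi\in T^*C,\quad v\in TE,\quad p_*v=\sharp_C\xi,
\end{equation}
and its contraction with $\Pi_\omega$ is $v$.

\begin{theorem}[Frejlich-M\u{a}rcu\c{t} {\cite[Thm.~1 and the Moser Lemma]{FM}}]\label{FMthm}
Let $C\subset P$ be a Poisson transversal.
\begin{enumerate}
\item[(i)] Fix a linear connection on $T^*P$. Let $\phi_s$ be the flow of the spray which assigns to $\lambda\in T^*P$ the horizontal lift of $\sharp\lambda$, and let $\exp(\lambda)$ be the base point of $\phi_1(\lambda)$. Then the pullback $\omega$ of $-\int_0^1\phi_s^*\omega_{\rm can}\,ds$ to $E$ is a closed extension, and $\exp:(E,\Pi_\omega)\to(P,\Pi_P)$ is a Poisson diffeomorphism between neighborhoods of $C$. It fixes $C$, and its derivative along $C$ is $(u,e)\mapsto u+\sharp e$.
\item[(ii)] Let $\omega$ and $\omega+d\gamma$ be closed extensions, where $\gamma$ vanishes at the points of $C$. Then the flow of $-\Pi_{\omega+s\,d\gamma}(\gamma,\cdot)$ from $s=0$ to $s=1$ is defined near $C$ and maps $\Pi_\omega$ to $\Pi_{\omega+d\gamma}$.
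\end{enumerate}
\end{theorem}

The difference of two closed extensions has a primitive, given by the radial homotopy operator, whose 1-jet vanishes along $C$. Combining (i) and (ii), \emph{every} $\Pi_\omega$ is therefore isomorphic to $\Pi_P$ near $C$, by a map with the derivative stated in (i). Under such a map, at a point of $C$, the covector \eqref{model} with $v=\sharp_C\xi+e$ corresponds to $\xi+e\in(\sharp E)^\circ\oplus E$.

We also need a formula for brackets. Let $\xi,\xi'$ be 1-forms on $C$, and let $v,v'$ be vector fields which are $p$-related to $\sharp_C\xi,\sharp_C\xi'$. Then \eqref{koszul} and $d\omega=0$ give
\begin{equation}\label{modelbr}
[p^*\xi+i_v\omega,\ p^*\xi'+i_{v'}\omega]=p^*[\xi,\xi']+i_{[v,v']}\omega .
\end{equation}

\begin{proof}[Proof of Lemma \ref{key}(a)]
We begin by placing $S$ inside a Poisson transversal, a device used in \cite{CZcoiso} for pre-Poisson submanifolds. Write $L=L'\oplus\Lambda$. The map $\Lambda\to T_SP/TS$ induced by $\sharp$ is injective, so its transpose $TS^\circ\to\Lambda^*$ is onto. The transpose kills $\Lambda$, since $\Pi_P(L,L)=0$. Choose a subbundle $\Lambda'\subset TS^\circ$ which it maps isomorphically onto $\Lambda^*$. Then $\Pi_P$ vanishes on $\Lambda$ and pairs $\Lambda$ perfectly with $\Lambda'$, so it is non-degenerate on $\Lambda\oplus\Lambda'$.

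Using a tubular neighborhood of $S$, choose a submanifold $C$ containing $S$ as a closed subset, with $TC|_S=(\Lambda\oplus\Lambda')^\circ$. After shrinking, $C$ is a Poisson transversal. We have $\Lambda\subset E|_S$. Since $\sharp L'\subset TS\subset TC$, we may view $L'$ as a subbundle of $T^*C|_S$. As such it kills $TS$ and satisfies $\sharp_CL'\subset TS$.

Choose a linear connection on $E$ whose restriction to $S$ preserves $\Lambda$, and let $v^{\rm ver}$ denote the vertical part of $v\in T_eE$. As in the usual minimal coupling construction, define a 1-form on $E$ by
$$\theta_e(v):=\tfrac12\sigma(e,v^{\rm ver}).$$
In linear fiber coordinates $\theta=\frac12\sum\sigma_{ij}e^i\,de^j+O(|e|^2)$, so $\omega:=d\theta$ is a closed extension. If $v$ is tangent to the total space of $\Lambda$, then $v^{\rm ver}\in\Lambda$. Hence $\theta$ and $\omega$ pull back to zero on $\Lambda$.

Identify a neighborhood $U$ of $C$ in $(E,\Pi_\omega)$ with one in $P$, as explained above. Put $\hat S:=\Lambda\cap U$ and
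$$\hat L:=\{p^*\xi+i_v\omega:\ \xi\in L',\ v\in T\hat S,\ p_*v=\sharp_C\xi\}.$$
This is a vector bundle over $\hat S$, because $p:\hat S\to S$ is a submersion and $\sharp_CL'\subset TS$. It kills $T\hat S$, because $L'$ kills $TS$ and $\omega$ pulls back to zero on $\hat S$. By \eqref{model} we have $\sharp\hat L\subset T\hat S$. Along $S$, our identification gives $T\hat S|_S=TS\oplus\sharp\Lambda=TS+\sharp L$ and $\hat L|_S=L'\oplus\Lambda=L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}(b)]
We show that the bundle $\hat L$ just constructed works. By \eqref{koszul}, pullback to $C$ preserves the brackets of 1-forms lying in $(\sharp E)^\circ$ along $C$. So $L'$ is a Lie subalgebroid of $T^*C$.

The bundle $\hat L$ is spanned by the restrictions of forms $p^*\xi+i_v\omega$, where $\xi\in\Omega^1(C)$ lies in $L'$ along $S$, and $v$ is tangent to $\hat S$ and $p$-related to $\sharp_C\xi$. Indeed, one can take for $v$ the horizontal lift of $\sharp_C\xi$ plus the vertical lift of any section of $E$ lying in $\Lambda$ along $S$. By \eqref{modelbr}, this class of forms is closed under the bracket.
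\end{proof}

\begin{proof}[Proof of Lemma \ref{key}(c)]
Shrink $P$ around $S$ so that $\hat S_0$ and $\hat S_1$ are closed, and choose $\Lambda$ and $C$ as above. For $i=0,1$ choose a connection $\nabla^i$ on $T^*P$ whose restriction to $\hat S_i$ preserves $\hat L_i$. Let $\exp_t$ and $\omega_t$ be given by Thm.~\ref{FMthm}(i) for the connection $(1-t)\nabla^0+t\nabla^1$.

Since $\sharp\hat L_i\subset T\hat S_i$, the spray of $\nabla^i$ is tangent to $\hat L_i$, which contains $\Lambda$. This has two consequences. First, $\exp_i$ maps $\Lambda$ into $\hat S_i$, hence by dimensions onto $\hat S_i$ near $S$. Second, $\omega_i$ pulls back to zero on $\Lambda$, because $\omega_{\rm can}$ pulls back to zero on the conormal bundle $T\hat S_i^\circ\supset\hat L_i$.

Let $\gamma_t$ be the radial primitive of $\omega_t-\omega_0$. Its 1-jet vanishes along $C$, we have $\gamma_0=0$, and $\gamma_1$ pulls back to zero on $\Lambda$. There is a function $g$ near $C$ such that
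$$dg=\gamma_1\text{ at the points of }\Lambda,\qquad dg=0\text{ at the points of }C,$$
and whose 2-jet vanishes along $S$. To see this, take local bundle coordinates $(x,w,y,z)$ on $E$ with $C=\{y=z=0\}$ and $\Lambda=\{w=z=0\}$. At the points of $\Lambda$ we have $\gamma_1=\sum a_j(x,y)\,dw_j+\sum b_k(x,y)\,dz_k$, where $a_j$ and $b_k$ are $O(|y|^2)$. The function $\sum a_jw_j+\sum b_kz_k$ has the required properties, and over $C\setminus S$ so does the zero function. These local solutions vanish on $C\cup\Lambda$, so they can be glued by a partition of unity.

Let $m_t:(E,\Pi_{\omega_0})\to(E,\Pi_{\omega_t})$ be the map given by Thm.~\ref{FMthm}(ii) for the 1-form $\gamma_t-t\,dg$. It fixes $C$ and has derivative $\id$ along $S$. Moreover $m_0=\id$, and $m_1$ fixes $\Lambda$ pointwise. Hence
$$\Phi_t:=\exp_t\circ\, m_t\circ\exp_0^{-1}$$
is a Poisson isotopy near $C$ which fixes $C$, satisfies $d\Phi_t=\id$ along $S$, and at time one carries $\hat S_0$ to $\hat S_1$ near $S$.

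It remains to show that its generator $Z=Z_t$, a Poisson vector field vanishing on $C$, is hamiltonian. We work in a fiberwise convex neighborhood of $C$ in $(E,\Pi_\omega)$, with $\omega=\omega_0$. That $Z$ is Poisson means
\begin{equation}\label{poissonvf}
\langle[\lambda,\lambda'],Z\rangle=(\sharp\lambda)\langle\lambda',Z\rangle-(\sharp\lambda')\langle\lambda,Z\rangle
\end{equation}
for all 1-forms $\lambda,\lambda'$. By \eqref{modelbr} and \eqref{poissonvf}, the 1-form $v\mapsto\langle i_v\omega,Z\rangle$ on each fiber of $p$ is closed. Let $-h$ be its fiberwise primitive vanishing on $C$. Then $dh=0$ at the points of $C$. The Poisson vector field $Z':=Z-X_h$ vanishes on $C$, and it is killed by $i_v\omega$ for every vertical $v$.

Now apply \eqref{poissonvf} to $Z'$, with $\lambda=i_v\omega$ for $v$ vertical and $\lambda'=p^*\xi'+i_{v'}\omega$ as in \eqref{modelbr}. As $[v,v']$ is vertical, we get $v\langle\lambda',Z'\rangle=0$. So $\langle\lambda',Z'\rangle$ is constant on the fibers, and therefore zero. The forms $\lambda'$ span the cotangent bundle, hence $Z=X_h$. The function $h=h_t$ depends smoothly on $t$ by construction.
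\end{proof}

\subsection{Translation into Dirac geometry}

Let $\un N$ be smooth and let $L_\Pi$ be the graph of $\Pi$. Falceto and Zambon stretch $L_\Pi$ in the direction of $B$ and pull the result back to $N$. They note in \cite[Remark A.1]{FZ} that, when $\sharp B^\circ\subset TN+B$, the almost Dirac structure $\iota^*(L_\Pi^B)$ so obtained is integrable iff $(N,B)$ is reducible, and they leave open the problem of expressing this integrability simply. By Prop.~\ref{lie}, it amounts to \eqref{lie1} and \eqref{lie2}.

Thm.~\ref{main2} shows that in constant rank the stretching can be dispensed with. Let $\hat\iota:\hat N\hookrightarrow M$ be a tangential thickening. For $\xi\in\hat B^\circ$, the pair $(\sharp\xi,\hat q^*\un\xi)$ lies in the pullback $\hat\iota^*L_\Pi$, and $\hat q_*\sharp\xi=\un\Pi(\un\xi,\cdot)$. So at every point the pushforward $\hat q_*(\hat\iota^*L_\Pi)$ contains the graph of $\un\Pi$. Both are maximal isotropic, hence
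$$\hat q_*(\hat\iota^*L_\Pi)=L_{\un\Pi}.$$
Thus, under the assumptions of Thm.~\ref{main2}, every Poisson structure obtained from $(N,B)$ is a Dirac reduction in the sense of \cite{AAFM}, along the diagram $M\leftarrow\hat N\to\un N$. Its dependence on $B$ is carried entirely by this diagram.

\begin{thebibliography}{99}

\bibitem{AAFM} D. Aguero, A. Arsie, P. Frejlich and I. Mencattini, \emph{Concurring reduction schemes for Dirac structures}, arXiv:2604.26196.

\bibitem{CZcoiso} A. S. Cattaneo and M. Zambon, \emph{Coisotropic embeddings in Poisson manifolds}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3721--3746.

\bibitem{CZ} A. S. Cattaneo and M. Zambon, \emph{A supergeometric approach to Poisson reduction}, Comm. Math. Phys. \textbf{318} (2013), 675--716; arXiv:1009.0948.

\bibitem{CM} M. Crainic and I. M\u{a}rcu\c{t}, \emph{On the existence of symplectic realizations}, J. Symplectic Geom. \textbf{9} (2011), 435--444; arXiv:1009.2085.

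\bibitem{Das} A. Das, \emph{Reduction of Nambu-Poisson manifolds by regular distributions}, arXiv:1702.01626.

\bibitem{FZ} F. Falceto and M. Zambon, \emph{An extension of the Marsden-Ratiu reduction for Poisson manifolds}, Lett. Math. Phys. \textbf{85} (2008), 203--219; arXiv:0806.0638.

\bibitem{FM} P. Frejlich and I. M\u{a}rcu\c{t}, \emph{The normal form theorem around Poisson transversals}, Pacific J. Math. \textbf{287} (2017), 371--391; arXiv:1306.6055.

\bibitem{JR} M. Jotz and T. S. Ratiu, \emph{Poisson reduction by distributions}, Lett. Math. Phys. \textbf{87} (2009), 139--147.

\bibitem{MB} K. Marciniak and M. B\l aszak, \emph{Geometric reduction of Hamiltonian systems}, arXiv:nlin/0503032.

\bibitem{MR} J. E. Marsden and T. Ratiu, \emph{Reduction of Poisson manifolds}, Lett. Math. Phys. \textbf{11} (1986), 161--169.

\bibitem{We} A. Weinstein, \emph{Coisotropic calculus and Poisson groupoids}, J. Math. Soc. Japan \textbf{40} (1988), 705--727.

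\end{thebibliography}

\end{document}
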